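# Square roots in the permanent-determinant method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jockusch proved that a plane bipartite graph with a color-reversing quarter turn has $r^2$ or $2r^2$ perfect matchings for some integer $r$. We determine what $r$ counts, and which other symmetries have the same effect.

1. For every such graph, $r$ counts an explicit set of oriented loop configurations in the quotient graph. The theorem has a weight-preserving bijective proof.
2. For a color-reversing rotation of any order, the factors given by the symmetry are values, at positive arguments, of one polynomial with non-negative coefficients.
3. For graphs with free tetrahedral, octahedral or icosahedral symmetry, the square root of the number of matchings counts certain pairs of matchings of a quotient graph.
4. A free symmetry group forces the number of matchings to be a square or twice a square if and only if it has a color-reversing element of order divisible by 4 or a color-preserving Klein four-subgroup.

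---

Kasteleyn [6] expressed the number of perfect matchings of a plane bipartite graph as a determinant. When the graph is symmetric, the determinant factors [5, 8]. In general the factors are sums over matchings with complex or matrix weights, so that the factorization does not show that they count anything.

Call an integer *squarish* if it is a square or twice a square. Jockusch [5] showed that a color-reversing rotation of order 4 makes the number of matchings squarish, which raises the problem of interpreting the square root. Interpretations are known for graphs with suitable mirror symmetry [2, 3], and Kuperberg [8] found one for a color-reversing antipodal map. To our knowledge, none was known for Jockusch's graphs in general.

Here is our answer. Let $Z$ be a plane bipartite graph with $4N$ vertices and a color-reversing quarter turn $g$. Cover the vertices of $Z/g$ by disjoint edges and oriented loops. List the loops that surround the center from the inside out. Require the first two to have opposite directions, likewise the next two, and so on. If one is left over, require it to run counterclockwise. If there are $r$ such coverings, then $Z$ has $r^2$ matchings when $N$ is even and $2r^2$ when $N$ is odd.

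Section I is standard, and Lemma 3 in Section II is due to Jockusch; we prove it in the normalization that we need. The counting formulas and the bijection in Sections III–V and the classification in Section VI appear to be new. Section VII treats plane partitions, and Section VIII describes earlier work. There are two limitations. We consider only free actions. For glide reflections of order divisible by 8, we prove squarishness but do not interpret the root.

## I. Graphs and covers

Throughout, $Z$ is a finite connected bipartite graph on the sphere, with black and white vertices. Multiple edges are allowed. A *symmetry group* of $Z$ is a finite subgroup of $O(3)$ that preserves $Z$ and acts *freely*, meaning that no element other than the identity fixes a point of $Z$. Each element either preserves or reverses the colors.

Freeness is automatic for a color-reversing rotation of order at least 4, since its axis can meet neither a vertex nor an edge. Thus our results apply to all of Jockusch's graphs.

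Give each orbit of edges an indeterminate weight. The weight $\omega$ of a multiset of edges, in $Z$ or in a quotient of $Z$, is the product of the weights of its members. *Matching* will mean perfect matching. For any graph $Y$, let $\mathcal M(Y)$ be its set of matchings and $M(Y)$ their total weight. Setting the weights to 1 gives the unweighted statements. Edges of a bipartite graph are oriented from black to white, so the difference $m-m'$ of two matchings is a 1-cycle.

A *loop* is a set of edges that forms a simple closed curve. In a quotient graph it may have length 1 or 2. A *doubled edge* is an edge with distinct endpoints, taken with multiplicity 2. A *loop cover* is a vertex-disjoint collection of loops and doubled edges that uses every vertex. It is *oriented* if each loop has been given a direction.

If $Y\to X$ is a double covering of graphs, then a matching of $Y$ projects to a loop cover of $X$ of the same weight. We need the fibers of this map in two cases.

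**Lemma 1.** *If $Y$ is bipartite and the deck involution reverses colors, then matchings of $Y$ correspond bijectively to oriented loop covers of $X$.*

*Proof.* Each vertex of $X$ has one black and one white lift. The two lifts of an edge project to its two orientations. A matching of $Y$ is therefore a set of oriented edges of $X$ with one leaving and one entering each vertex. Such a set is an oriented loop cover. ∎

**Lemma 2.** *Suppose that $X$ is bipartite, and let $C$ be a loop cover of $X$ with $c$ loops. If every loop of $C$ lifts to two closed curves, then $2^c$ matchings of $Y$ project to $C$. Otherwise none do.*

*Proof.* A doubled edge forces both of its lifts. Suppose that a loop lifts to two cycles. Either matching of the first cycle can be used, and the second cycle must then use the lifts of the remaining edges.

Suppose instead that a loop of length $2d$ lifts to one cycle. The deck involution shifts this cycle by $2d$ steps, so it preserves both of its matchings. They project to doubled edges rather than to the loop. ∎

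## II. Cyclic symmetry

Suppose that $Z$ has a color-preserving rotation $\rho$ through $2\pi/k$, and let $Y=Z/\rho$. We call the fixed points of $\rho$ the poles. The graph $Y$ lies in the quotient sphere minus its poles, which is an annulus. Let $w_Y$ denote winding number in this annulus.

A *height function* is a map $h:\mathcal M(Y)\to\mathbb Z$ such that
$$h(m)-h(m')=2\,w_Y(m-m').$$
It exists and is unique up to an additive constant. Put
$$H(t)=\sum_{m\in\mathcal M(Y)}\omega(m)\,t^{h(m)},\qquad t_j=\exp\frac{(2j-k-1)\pi i}{2k}\quad(1\le j\le k).$$
Note that $t_1t_2\cdots t_k=1$, and that the numbers $z_j=t_j^2$ are the roots of $z^k=(-1)^{k-1}$.

We use Kasteleyn's theorem in the form given in [8, Section II]. Assign complex phases to the edges of a connected plane bipartite graph with equally many black and white vertices. Call the assignment *flat* if the alternating product of the phases around each face with $2d$ sides is $(-1)^{d+1}$. A flat assignment of signs exists. For any flat assignment, all matchings contribute to the determinant of the bipartite adjacency matrix with the same phase.

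**Lemma 3** (Jockusch). $\displaystyle M(Z)=\prod_{j=1}^k H(t_j).$

*Proof.* We may assume $k\ge2$. A matching of $Z$ projects to a $k$-regular bipartite multigraph in $Y$, which contains a matching by König's theorem. Thus both sides vanish unless $Y$ has a matching $m_0$. Assume that it does.

Choose flat signs $\kappa$ for $Y$ and an arc from pole to pole that avoids the vertices. Let $s(e)$ be the signed number of times that the edge $e$ crosses the arc. Let $K(z)$ be the bipartite adjacency matrix of $Y$ with weights $\kappa(e)\omega(e)z^{s(e)}$. Then $\det K(t^2)$ equals $H(t)$ up to a sign and a power of $t$.

Give each lift of $e$ to $Z$ the phase $\kappa(e)z_1^{s(e)}$. A face of $Z$ that contains no pole is a copy of a face of $Y$, and is flat. The poles lie in different faces, because $Z$ is connected. The face of $Z$ at a pole covers a face of $Y$, say with $2d$ sides, $k$ times. Its alternating product is
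$$(-1)^{k(d+1)}z_1^{\pm k}=(-1)^{kd+1},$$
so it is flat as well.

The resulting matrix of $Z$ is block circulant. A discrete Fourier transform splits it into the blocks $K(z_1),\dots,K(z_k)$. This proves the formula up to a constant factor. The monomial $\omega(m_0)^k$ has coefficient 1 on the left and $(t_1\cdots t_k)^{h(m_0)}=1$ on the right, so the factor is 1. ∎

Define
$$x_j=t_j+t_j^{-1}=2\sin\frac{(2j-1)\pi}{2k},\qquad l=\lfloor k/2\rfloor .$$
The $x_j$ are positive, and $x_j=x_{k+1-j}$. Their product is $\prod_j|1+z_j|=2$.

The numbers $x_1^2,\dots,x_l^2$ are the values of $2-\zeta-\zeta^{-1}$ on the conjugate pairs of non-real roots of $\zeta^k=-1$. They are algebraic integers and are permuted by the Galois group. Hence *every symmetric polynomial in $x_1^2,\dots,x_l^2$ with integer coefficients is an integer.*

Suppose now that $H(t)=H(t^{-1})$. All heights have the same parity $\epsilon\in\{0,1\}$, so we can write
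$$H(t)=P(t+t^{-1}),\qquad P(x)=x^\epsilon P_0(x^2).$$
The coefficients of $P_0$ are integer polynomials in the weights.

**Lemma 4.** *If $H(t)=H(t^{-1})$, then $R=\prod_{j=1}^l P_0(x_j^2)$ is an integer polynomial in the weights, and*
$$M(Z)=\begin{cases}2^\epsilon R^2&k\text{ even},\\ M(Y)\,R^2&k\text{ odd}.\end{cases}$$

*Proof.* The expression for $R$ is symmetric in $x_1^2,\dots,x_l^2$, which gives integrality. By Lemma 3, $M(Z)=2^\epsilon\prod_{j=1}^kP_0(x_j^2)$. Pair $j$ with $k+1-j$. If $k$ is odd, the unpaired value is $x_j=2$, and $2^\epsilon P_0(4)=H(1)=M(Y)$. ∎

## III. Color-reversing symmetry

### A. Loops in the quotient

Let $g$ be a color-reversing symmetry of order $2k$. After changing the generator of $\langle g\rangle$, we may assume that $g$ is either a rotation through $\pi/k$, or such a rotation followed by reflection in the equator. In the second case we call $g$ a *glide*. Let
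$$Y=Z/g^2,\qquad X=Z/g,$$
and let $N$ be the number of vertices of $X$.

The graph $X$ lies in an annulus if $g$ is a rotation, and in a Möbius band if $g$ is a glide. For a closed walk in $X$, let $w_X$ be the change of longitude along a lift to $Z$, divided by $\pi/k$. A lift that starts at $v$ ends at $g^{w_X}v$. Since $g$ reverses colors, the winding number of a loop has the same parity as its length.

Identify a matching $m$ of $Y$ with an oriented loop cover of $X$ by Lemma 1. Let $h(m)$ be the sum of $w_X$ over its loops. Projection from $Y$ to $X$ doubles winding numbers, so $h$ is a height function. It satisfies $h(m)\equiv N\pmod 2$. Summing over the directions of the loops gives
$$H(t)=\sum_C\omega(C)\prod_{\ell\in C}\left(t^{w_X(\ell)}+t^{-w_X(\ell)}\right),\tag{1}$$
where $C$ runs over the loop covers of $X$ and $\ell$ over the loops of $C$. In particular, Lemma 4 applies with $\epsilon\equiv N\pmod 2$.

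### B. Rotations

Suppose that $g$ is a rotation. A loop in an annulus is either contractible or has winding number $\pm1$, in which case we call it *essential*. Let $c(C)$ and $e(C)$ be the numbers of contractible and essential loops of $C$. Define the *loop polynomial*
$$P(x)=\sum_C\omega(C)\,2^{c(C)}x^{e(C)}.$$

**Theorem 5.** *If $Z$ has a color-reversing rotation of order $2k$, then*
$$M(Z)=\prod_{j=1}^kP\!\left(2\sin\frac{(2j-1)\pi}{2k}\right).\tag{2}$$
*Moreover, $M(Z)=2^\epsilon R^2$ for even $k$ and $M(Z)=M(Y)R^2$ for odd $k$, where*
$$R=\sum_{\{C_1,\dots,C_l\}}\nu(C_1,\dots,C_l)\prod_{j=1}^l2^{c(C_j)}\omega(C_j).$$
*The sum is over multisets of $l$ loop covers of $X$. The multiplicity*
$$\nu(C_1,\dots,C_l)=\sum_{(D_1,\dots,D_l)}\ \prod_{j=1}^l x_j^{2\lfloor e(D_j)/2\rfloor},$$
*summed over the distinct orderings of the multiset, is a positive integer.*

*Proof.* Equation (1) says that $H(t)=P(t+t^{-1})$, so (2) follows from Lemma 3. The formula for $R$ comes from expanding the product in Lemma 4. Each $\nu$ is a sum of positive numbers. It is also a symmetric polynomial in $x_1^2,\dots,x_l^2$ with integer coefficients, so it is an integer. ∎

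For rotations through $90^\circ$ and $60^\circ$, equation (2) becomes
$$M(Z)=P(\sqrt2)^2\qquad\text{and}\qquad M(Z)=P(2)\,P(1)^2,$$
respectively. The second equation is the factorization $ab^2$ noted in [8]. Thus $b$ counts the loop covers of $X$ in which only the contractible loops are oriented.

### C. Symmetries of order 4

Let $k=2$, and allow $g$ to be a rotation or a glide. In a Möbius band, a loop has winding number $0$, $\pm1$ or $\pm2$, and any two loops with winding number $\pm1$ meet.

In either case, call a loop *odd* if its winding number is $\pm1$, and *wide* if it is $\pm2$. For a rotation, a loop cover has no wide loops, and we list its odd loops from the north pole to the south pole. For a glide, there is at most one odd loop. In both cases the number of odd loops is congruent to $\epsilon$ modulo 2.

Pair the first odd loop with the second, the third with the fourth, and so on. Let $\mathcal R$ be the set of oriented loop covers of $X$ in which

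* there are no wide loops,
* paired odd loops have opposite directions, and
* the unpaired odd loop, if there is one, has winding number $+1$.

**Theorem 6.** *If $Z$ has $4N$ vertices and a color-reversing symmetry of order 4, then*
$$M(Z)=2^\epsilon\Big(\sum_{m\in\mathcal R}\omega(m)\Big)^2,$$
*where $\epsilon\in\{0,1\}$ is the parity of $N$.*

*Proof.* By Lemma 3 and equation (1), $M(Z)=H(e^{\pi i/4})^2$. At $t=e^{\pi i/4}$, a contractible loop contributes $2$ to (1), an odd loop contributes $\sqrt2$, and a wide loop contributes $0$.

A cover with $c$ contractible loops, $e$ odd loops and no wide loops therefore has coefficient $(\sqrt2)^\epsilon\,2^{c+\lfloor e/2\rfloor}$. The second factor is the number of its orientations that lie in $\mathcal R$. ∎

For example, let $Z$ be the $4\times4$ grid graph. Then $X$ is a 4-cycle with one diagonal, together with a loop of length 1 at a vertex off the diagonal. There are two covers by doubled edges, one by the contractible 4-cycle, and one by two odd loops. Thus $P(x)=4+x^2$ and $|\mathcal R|=6$, in agreement with the 36 domino tilings of a $4\times4$ board.

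## IV. Polyhedral symmetry

Suppose that $Z$ has a color-preserving symmetry group $V=\{1,a,b,ab\}$, whose non-trivial elements are half-turns about three perpendicular axes. The graph $X=Z/V$ is bipartite. It lies on a sphere with three marked points $p_a$, $p_b$ and $p_{ab}$, the images of the axes.

Let $\mathcal K$ be the set of ordered pairs of matchings of $X$ whose superposition has no loop separating two of the marked points.

**Theorem 7.** $\displaystyle M(Z)=\Big(\sum_{(n,n')\in\mathcal K}\omega(n)\,\omega(n')\Big)^2.$

*Proof.* Let $Y=Z/a$, with poles on the axis of $a$. The involution $b$ acts on $Y$ and negates $w_Y$. It follows that
$$h(m)=w_Y(m-bm)$$
is a height function.

The double covering of spheres that contains $Y\to X$ is branched at $p_b$ and $p_{ab}$, and the two poles lie over $p_a$. Every loop of $X$ has a side with at most one marked point, so there are three cases.

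* A loop that encloses only $p_b$, or only $p_{ab}$, lifts to a single cycle.
* A loop that encloses only $p_a$ lifts to two loops with winding number $\pm1$. Call it *wide*.
* A loop that encloses no marked point lifts to two contractible loops.

By Lemma 2, the first kind does not occur in the projection of a matching $m$ of $Y$. A loop of another kind contributes $\tilde\ell-b\tilde\ell$ to $m-bm$, where $\tilde\ell$ is one of its lifts, oriented by $m$. The two choices in Lemma 2 give the two orientations of $\tilde\ell$. Thus a wide loop contributes $\pm2$ to $h(m)$, and a loop of the third kind contributes $0$ for both choices. Consequently
$$H(t)=\sum_C\omega(C)\,2^{c(C)}(t^2+t^{-2})^{d(C)},$$
summed over the covers with no loop of the first kind, where $d(C)$ and $c(C)$ count loops of the second and third kinds.

At $t=e^{\pm\pi i/4}$, only the covers with $d(C)=0$ remain. Each is the superposition of exactly $2^{c(C)}$ pairs in $\mathcal K$. Now apply Lemma 3 with $k=2$. ∎

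The tetrahedral, octahedral and icosahedral rotation groups each contain such a group $V$ in their commutator subgroup. It must then preserve colors, so Theorem 7 applies to all three.

For a small example, let $Z$ be the cube graph, with the three axes through its faces. Then $X$ consists of three parallel edges, with a marked point in each face. The set $\mathcal K$ consists of the three pairs $(n,n)$, and the cube has 9 matchings.

## V. A bijection

Theorems 6 and 7 can also be proved without determinants. In the setting of Theorem 7, put $\epsilon=0$, and let $\mathcal R$ be the set of matchings of $Y$ whose projections have no wide loops. Choosing a lift of each loop identifies $\mathcal R$ with $\mathcal K$. In that setting there are no odd loops, and *reversing* a loop means making the other choice in Lemma 2.

**Theorem 8.** *In the setting of Theorem 6 or Theorem 7, there is an explicit weight-preserving bijection*
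$$\mathcal M(Z)\longrightarrow\{+,-\}^\epsilon\times\mathcal R\times\mathcal R.$$

*Proof.* We use the involution principle of Garsia and Milne [4]. Let $\mathcal S$ be the set of pairs $(m,m')$ of matchings of $Y$ with $h(m)\equiv h(m')\pmod 4$. Give such a pair the weight $\omega(m)\omega(m')$ and the sign
$$(-1)^{(h(m)-h(m'))/4}.$$
We define two weight-preserving involutions of $\mathcal S$.

*The involution $\alpha$ works in $Y$.* If the superposition of $m$ and $m'$ has an essential loop, exchange the two matchings along the northernmost one. This changes $w_Y(m-m')$ by $\pm2$. Hence it changes $h(m)-h(m')$ by $\pm4$ and reverses the sign.

The pairs with no essential loop are fixed and have positive sign. A loop cover of $Y$ with $c$ loops, all contractible, comes from $2^c$ such pairs. By Lemma 2, it also comes from $2^c$ matchings of $Z$, and these are all the matchings of $Z$. Choosing a lift of each loop thus identifies the fixed points of $\alpha$ with $\mathcal M(Z)$.

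*The involution $\beta$ works in $X$.* Project $m$ and $m'$ separately. Fix an order on the loops of $X$, and search the cover of $m$ before that of $m'$. If there is a wide loop, reverse the first one.

Otherwise, use the pairing of the odd loops within each cover. If $\epsilon=1$, also pair the two leftover loops with each other, and list that pair last. Each pair contributes $0$ or $\pm2$ to $h(m)-h(m')$. If some pair contributes $\pm2$, reverse both loops of the first such pair.

Either move is an involution and changes $h(m)-h(m')$ by $\pm4$, so it reverses the sign. When neither move applies, $h(m)=h(m')$ and the sign is positive. If $\epsilon=0$, these fixed points form $\mathcal R\times\mathcal R$. If $\epsilon=1$, the two leftover loops have a common direction. Recording that direction and resetting both to $+1$ identifies the fixed points with $\{+,-\}\times\mathcal R\times\mathcal R$.

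Start at a fixed point of $\alpha$ and apply $\beta,\alpha,\beta,\dots$ until the next involution does nothing. The process terminates, since we are following a path from one of its ends in a finite graph of maximum degree 2. Signs alternate along the path, and all fixed points are positive, so the path ends at a fixed point of $\beta$. The process is reversible, so it gives the bijection. ∎

## VI. Which symmetries force a square

A *symmetry type* is a finite group $\Gamma\subset O(3)$ together with a homomorphism $\chi:\Gamma\to\{\pm1\}$. A graph has this type if $\Gamma$ is a symmetry group of it and the color-reversing elements are those with $\chi=-1$.

A connected graph with mirror symmetry meets the mirror, so we assume that $\Gamma$ contains no reflection. By the classification of finite subgroups of $O(3)$, it is then a rotation group or a cyclic group generated by a glide.

**Theorem 9.** *Every graph of type $(\Gamma,\chi)$ has a squarish number of matchings if and only if at least one of the following holds:*

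(a) *Some $g\in\Gamma$ with $\chi(g)=-1$ has order divisible by 4.*

(b) *The kernel of $\chi$ contains a Klein four-group.*

*Proof.* Condition (a) is sufficient by equation (1) and Lemma 4. A Klein four-group without reflections consists of the identity and three perpendicular half-turns, so (b) is sufficient by Theorem 7.

Suppose that neither condition holds. By the remark after Theorem 7, $\Gamma$ is cyclic or dihedral. We construct a graph in each case. Positive integer weights are allowed, since a free orbit of weighted edges can be replaced by parallel edges.

Given $n$, choose a prime $p\equiv1\pmod{2n}$. The polynomial $u^n+1$ has a simple root modulo $p$, so there is a positive integer $u$ for which $p$ divides $u^n+1$ exactly once. No power of 2 times $u^n+1$ is then squarish.

*Case 1: $\Gamma$ is cyclic of order $n$, and $\chi$ is trivial.* Take an equatorial cycle of length $2n$ with weights alternately $1$ and $u$. Then $M(Z)=u^n+1$.

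*Case 2: $\Gamma$ is cyclic, and $\chi$ is non-trivial.* Since (a) fails, the order is $2k$ with $k$ odd. Take an equatorial cycle of length $2k$ with all weights 3. Then $M(Z)=2\cdot3^k$.

*Case 3: $\Gamma$ is dihedral with principal rotation $g$ of order $n$, and $\ker\chi=\langle g\rangle$.* Take the cycle of Case 1 and replace each edge by a bigon, with both sides of the original weight. Let the equatorial axes pass through the centers of the bigons. Then $M(Z)=2^n(u^n+1)$.

*Case 4: $\Gamma$ is dihedral, and $\chi(g)=-1$.* Since (a) fails, $g$ has order $2k$ with $k$ odd. Let $Y$ be the graph constructed in Case 3 with $n=2$ and weights 1 and 2, so that $M(Y)=20$. Take as poles the fixed points of one of its color-reversing half-turns, and let $Z$ be its $k$-fold cyclic cover.

The graph $Z$ is connected, because a bigon of $Y$ winds once around a pole. The four symmetries of $Y$ lift to a free dihedral group of order $4k$, whose principal rotation reverses colors. The two characters of this group with $\chi(g)=-1$ are conjugate under a rotation, so we may take $Z$ to have the required type. By Theorem 5, $M(Z)=20R^2$ for a positive integer $R$.

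*Case 5: $\Gamma$ is dihedral, and $\chi$ is trivial.* Since (b) fails, the principal rotation has odd order $k$. This group is the color-preserving subgroup in Case 4, so the same graph works. ∎

Theorems 5, 6 and 7 give a positive formula for the square root for every rotation group in Theorem 9. Theorem 6 also covers a glide whose order is 4 modulo 8, since an odd power of it has order 4. One family remains.

**Question 1.** If $g$ is a color-reversing glide of order divisible by 8, are the coefficients of the polynomial $R$ in Lemma 4 all of one sign? If so, what do they count?

## VII. Plane partitions

Plane partitions in an $a\times a\times a$ box correspond to matchings of a hexagonal patch of the honeycomb lattice. This graph has a color-reversing rotation $g$ through $60^\circ$. Let $P_a(x)$ be its loop polynomial.

Following [8], write $N(a,a,a)$ for the number of plane partitions in the box, $N_3(a,a,a)$ for the number that are cyclically symmetric, and $N_9(a,a,a)$ for the number that are also self-complementary. The last two are $M(Z/g^2)$ and $M(Z/g)$.

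At $x=0$, the loop polynomial counts oriented covers whose loops all have even length. These correspond to ordered pairs of matchings of $Z/g$. Together with Theorem 5, this gives
$$P_a(0)=N_9(a,a,a)^2,\qquad P_a(1)=\sqrt{\frac{N(a,a,a)}{N_3(a,a,a)}},\qquad P_a(2)=N_3(a,a,a).$$
So all three numbers enumerate the same objects, with weight $0$, $1$ or $2$ for each essential loop.

A ray from the center through a row of hexagons crosses $a$ edges. Hence $P_a$ has degree at most $a$, and it has the parity of $a$. For $a\le4$ the values above determine it:

| $a$ | $P_a(x)$ | $N(a,a,a)$ |
|---|---|---|
| 1 | $x$ | $2=2\cdot1^2$ |
| 2 | $x^2+1$ | $20=5\cdot2^2$ |
| 3 | $x^3+6x$ | $980=20\cdot7^2$ |
| 4 | $x^4+25x^2+16$ | $232848=132\cdot42^2$ |

## VIII. Historical note

Jockusch [5] introduced the factorization of Lemma 3 and used it to prove squarishness for color-reversing quarter turns. Ciucu [3] proved a factorization theorem for graphs with mirror symmetry. It interprets the square root for the square grid, and it gives squarishness for a class of graphs with two perpendicular mirrors. Byun and Ciucu [2] found a further reflectively symmetric family. Ayyer [1] studied squareness for the related monopole-dimer model.

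Kuperberg [8] placed Jockusch's argument in the representation theory of central extensions of the symmetry group. He also obtained the form $ab^2$ for sixfold symmetry. That the number in Theorem 7 is a square is an instance of his factorization principle, applied to the quaternion group; what we add is the set $\mathcal K$ and the bijection. His antipodal theorem is the case of equation (1) in which $g$ is a glide, $k=1$, $N$ is even and $t=1$.

Weighting a loop by the sum of its holonomies in the two directions is a familiar device in the double-dimer model; see Kenyon [7]. Here it is applied in the non-bipartite quotient $Z/g$. Passing to that quotient halves the angles in Lemma 3, and for a rotation this makes every loop weight positive.
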